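\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{The number of vertices of the concave majorant of Brownian motion minus a parabola: sharp asymptotics on the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groeneboom (2011) proved a central limit theorem for the number $N_T$ of vertices of the least concave majorant of two-sided Brownian motion minus a parabola, counted over a growing interval of slopes. We determine $\PP\{N_T=n\}$ up to a factor $1+o(1)$ for all $n\ge0$. For $n=O(T)$ a single formula holds, with relative error $O((n+1)^2/T^3)$. It is expressed in terms of the principal eigenvalue of a complex Schr\"odinger operator whose potential is built from the Airy function. For $n/T\to\infty$ the formula also involves an explicit variational problem. Consequences are a local limit theorem, the large deviation rate function, and elementary expressions for both extreme tails.
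\end{abstract}

\section{Introduction}
For a random walk with a continuous step distribution, the number of segments of the least concave majorant is distributed as the number of cycles of a random permutation \cite{SA54}. For one-sided Brownian motion without drift, the slopes of the majorant form a Poisson process \cite{G83}. In both cases the generating function of the count is explicit, so one can estimate the probability of any value, however atypical.

A parabolic drift destroys this independence. Let $W$ be standard two-sided Brownian motion with $W(0)=0$, and let $V(a)$ be the largest maximizer of $t\mapsto W(t)-(t-a)^2$. The values of $V$ are the locations of the vertices of the concave majorant of $W(t)-t^2$. It was shown in \cite{G89} that $V(a)-a$ is a stationary Markov process. So the number of jumps of $V$ in $[a,b]$ has the law of $N_T$, the number of jumps in $[0,T]$, with $T=b-a$. Our starting point is Theorem 1.3 of \cite{G11}.

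\begin{theorem}[Groeneboom]\label{th:G}
As $T\to\infty$, $(N_T-k_1T)/\sqrt{k_2T}$ tends in law to a standard normal variable. Here $k_1\approx2.10848$, and simulation gives $k_2\approx1.029$.
\end{theorem}

The jumps of $V$ are also the shocks of the inviscid Burgers equation with white noise initial data, see \cite{FM00,MS10,V09}, and \cite{O20} for other fluxes. In that language, \cite{FM00} gives the joint laws of successive shocks and an integral for $\PP\{N_T=0\}$. For the related model of random convex chains, fine limit theorems for the number of vertices are proved in \cite{GT20,BT25}. We know of no earlier local or large deviation theorem for $N_T$.

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of $\zeta\mapsto\ai(2^{-1/3}\zeta)$, and write $\omega=\omega_1$. For $\re\zeta>-\omega$ put
$$
G(\zeta)=\frac{2^{1/3}}{\ai(2^{-1/3}\zeta)},\qquad \Gamma=\log G,\qquad
\kappa(\zeta)=4\Gamma''(\zeta)=\sum_{k\ge1}\frac4{(\zeta+\omega_k)^2}\,.
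$$
For $z>0$ consider the eigenvalue problem
\begin{equation}\label{ode}
2F''(y)+\{iy+z\kappa(iy)\}F(y)=\la F(y),\qquad F\in L^2(\R).
\end{equation}
We show in Lemma \ref{l:spec} that it has a largest real eigenvalue $\Lambda(z)$, with an eigenfunction $F_z$ that is unique up to a factor. The function $\Lambda$ is real analytic. With $D=z\,d/dz$, we have $D^2\Lambda>0$, and $D\Lambda$ maps $(0,\infty)$ onto itself. Put
$$
\Theta(z)=\frac{\bigl(\int G(iy)F_z(y)\,dy\bigr)^2}{4\pi\int F_z(y)^2\,dy}\,.
$$

\begin{theorem}\label{th:lin}
Fix $A>0$. As $T\to\infty$ we have, uniformly for integers $0\le n\le AT$,
$$
\PP\{N_T=n\}=\frac{\Theta(z)\,z^{-n}e^{T\Lambda(z)}}{\sqrt{2\pi T\,D^2\Lambda(z)}}
\left\{1+O\left(\frac{(n+1)^2}{T^3}\right)\right\},
$$
where $z$ is the solution of $T\,D\Lambda(z)=n+1$.
\end{theorem}

For larger $n$ the two ends of the interval contribute more than a constant factor. For $z\ge1$, let $\zeta^*$ be the minimum point of the convex function $U(\zeta)=U_z(\zeta)=\zeta+z\kappa(\zeta)$ on $(-\omega,\infty)$. Put $\Lambda_0(z)=U(\zeta^*)-\sqrt{U''(\zeta^*)}$ and
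\begin{equation}\label{action}
S_T(z)=\min\Bigl\{\Gamma(\zeta_0)+\Gamma(\zeta_T)+\int_0^T\bigl(\tfrac18\dot\zeta_t^2+U(\zeta_t)\bigr)dt\Bigr\},
\end{equation}
where the minimum is over absolutely continuous paths in $(-\omega,\infty)$. Along the unique minimizer, let $h$ solve $\ddot h=4U''(\zeta_t)h$ with $h(0)=1$ and $\dot h(0)=\kappa(\zeta_0)$. Define
$$
A_T(z)=\frac{\exp\{S_T(z)+T(\Lambda(z)-\Lambda_0(z))\}}{\sqrt{4\pi h(T/2)\dot h(T/2)}},\qquad
n_T(z)=DS_T(z)+T\{D\Lambda(z)-z\kappa(\zeta^*)\}.
$$

\begin{theorem}\label{th:super}
Let $n/T\to\infty$, where $T\ge1$ may vary or stay fixed. Then $n_T(z)=n$ eventually has a solution $z\ge1$, and for any such solution
$$
\PP\{N_T=n\}\sim\frac{z^{-n}A_T(z)}{\sqrt{2\pi D^2S_T(z)}}\,.
$$
\end{theorem}

Every sequence $(n,T)$ with $T\ge1$ and $n+T\to\infty$ has a subsequence to which one of the two theorems applies. Together they therefore cover the whole range. Here are some special cases.

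\begin{corollary}\label{cor}
In (i)--(iii), let $T\to\infty$.
\begin{enumerate}
\item[(i)] We have $k_1=D\Lambda(1)$ and $k_2=D^2\Lambda(1)>0$. If $n=k_1T+x\sqrt{k_2T}$ with $|x|\le T^{1/6}$, then
$$\PP\{N_T=n\}=(2\pi k_2T)^{-1/2}e^{-x^2/2}\bigl\{1+O\bigl((1+|x|^3)/\sqrt T\bigr)\bigr\}.$$
\item[(ii)] If $n/T\to x\in(0,\infty)$, then $-T^{-1}\log\PP\{N_T=n\}\to\sup_{z>0}\{x\log z-\Lambda(z)\}$.
\item[(iii)] If $n=o(T^{3/4})$, then, with $g_1=4^{1/3}/\ai'(-2^{-1/3}\omega)$,
$$\PP\{N_T=n\}\sim\frac{g_1^2\,(4\pi)^{n+1}}{8\sqrt{2\pi T}}\exp\Bigl\{-\frac{T^3}{6(n+1)^2}-\omega T\Bigr\}.$$
\item[(iv)] Let $T\ge1$ and $n/T\to\infty$. Then $\PP\{N_T=n\}^{1/n}\sim2(eT/n)^{3/2}$ if $n/T^3\to0$, and $\PP\{N_T=n\}^{1/n}\sim2T(e/n)^{4/3}$ if $n/T^3\to\infty$.
\end{enumerate}
\end{corollary}

In Section 2 we write the law of the jumps as that of a one-dimensional Coulomb gas with random charges. The passage from such a gas to a Schr\"odinger operator and a Wiener integral follows Edwards and Lenard \cite{EL62}. Theorem \ref{th:lin} is proved in Section 3 by tilting and spectral perturbation, in the tradition of \cite{BR60,N57}. Theorem \ref{th:super} is proved in Section 4, where the Gaussian integral is evaluated in the manner of \cite{GY60}. Most of the work goes into uniformity as $z\to0$ and as $z\to\infty$.

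Throughout, $c$ and $C$ are positive constants that may change from line to line, $\asymp$ means that a ratio lies between two such constants, and $\|\cdot\|$ is the $L^2(\R)$ norm or the operator norm.

\section{The transfer operator of the process $V$}
We use the following results of \cite{G89}; see also Theorems 2.1, 2.2, 2.4 and Lemma 2.5 of \cite{G11}, where our $\rho(u)$ is $2up(u)$. There is a positive Schwartz function $g$ such that
\begin{equation}\label{g}
\int e^{\zeta x}g(x)\,dx=G(\zeta)\quad(\re\zeta>-\omega),\qquad
g(-x)=\sum_{k\ge1}\frac{4^{1/3}e^{-\omega_kx}}{\ai'(-2^{-1/3}\omega_k)}\quad(x>0).
\end{equation}
The function
\begin{equation}\label{rho}
\rho(u)=4u\sum_{k\ge1}e^{-\omega_ku},\qquad u>0,
\end{equation}
has Laplace transform $\kappa$, and $\rho(u)\sim\sqrt{2/(\pi u)}$ as $u\downarrow0$. The process $X_t=V(t)-t$ is stationary and Markov, with marginal density $\frac12g(x)g(-x)$. It decreases at unit speed between jumps, and it jumps from $x$ to $x+u$ at rate $\rho(u)g(x+u)\,du/g(x)$.

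Let $Kf(x)=\int_0^\infty\rho(u)f(x+u)\,du$. The Airy equation gives
\begin{equation}\label{ricc}
2\Gamma'(\zeta)^2=\zeta+\tfrac12\kappa(\zeta).
\end{equation}
Hence $2G''=(\zeta+\kappa)G$, which is the transform of the identity
\begin{equation}\label{Kg}
Kg=g'+2x^2g.
\end{equation}
An integrated form of (\ref{Kg}) appears in \cite{FM00}; see also \cite{MS10}.

\begin{lemma}\label{l:gas}
For $n\ge0$ and $T>0$,
\begin{equation}\label{gas}
\PP\{N_T=n\}=\frac12\int g(-X_0)\,g(X_T)\,e^{-2\int_0^TX_t^2dt}\,dx\prod_{i=1}^n\rho(v_i)\,dv_i\,dt_i .
\end{equation}
The integral is over $x\in\R$, $v_i>0$ and $0<t_1<\dots<t_n<T$, and in it $X_t$ stands for $x-t+\sum_iv_i1_{\{t_i\le t\}}$.
\end{lemma}

\begin{pf}
By (\ref{Kg}) the total jump rate at $x$ is $2x^2+g'(x)/g(x)$. So the probability of drifting from $x$ down to $y$ without a jump is $e^{-\frac23(x^3-y^3)}g(y)/g(x)$. Multiply these probabilities by the jump rates and the initial density. The ratios of values of $g$ telescope.
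\end{pf}

For complex $\la$ define operators on $L^2(\R)$ by
$$
R_\la f(x)=\int_{-\infty}^xe^{-\frac23(x^3-y^3)-\la(x-y)}f(y)\,dy,\qquad M_\la=R_\la K .
$$
The operator $K$ is bounded, since $\rho$ is integrable. The squared Hilbert--Schmidt norm of $R_\la$ is $\int_0^\infty\sqrt{\pi/(4u)}\,e^{-u^3/3-2u\re\la}du$. So $R_\la$ and $M_\la$ are compact, are entire in $\la$, and tend to $0$ as $\la\to+\infty$. For $\varphi\in L^2$, the function $R_\la\varphi$ is the only solution in $L^2$ of $f'+(2x^2+\la)f=\varphi$, because $e^{-2x^3/3-\la x}\notin L^2$. Both $K$ and $R_\la$ are symmetric for the bilinear form $[f,\varphi]=\int f(-x)\varphi(x)\,dx$, and $[g,g]=2$. Integrating (\ref{gas}) over the waiting times gives
\begin{equation}\label{J}
J_n(\la):=\int_0^\infty e^{-\la T}\PP\{N_T=n\}\,dT=\tfrac12[g,M_\la^nR_\la g].
\end{equation}

For real $\la$ the kernel of $M_\la$ is strictly positive. By Jentzsch's theorem \cite[Theorem V.6.6]{S74}, its spectral radius $\mu=\mu(\la)$ is then a positive, algebraically simple eigenvalue with a positive eigenfunction $f$, and all other eigenvalues have smaller modulus. The spectral projection is $\Pi\varphi=f\,[Kf,\varphi]/[Kf,f]$. Hence
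\begin{equation}\label{b}
J_n(\la)\sim b(\la)\mu(\la)^{n+1}\quad(n\to\infty),\qquad
b(\la):=\frac{[g,\Pi R_\la g]}{2\mu}=\frac{[g,f]^2}{2[Kf,f]}>0 .
\end{equation}
By perturbation theory \cite[Chapter VII]{K76}, $b$ and $\psi=\log\mu$ are real analytic.

\begin{lemma}\label{l:spec}
\begin{enumerate}
\item[(i)] For real $\la$ and real $s\ne0$, the spectral radius of $M_{\la+is}$ is smaller than $\mu(\la)$. Moreover $\|M_{\la+is}\|\to0$ as $|s|\to\infty$, locally uniformly in $\la$.
\item[(ii)] We have $\psi''>0$. The function $\psi$ maps $\R$ onto $\R$, and $\psi'$ maps $\R$ onto $(-\infty,0)$.
\item[(iii)] The solution $\la$ of $z\mu(\la)=1$ is the largest real eigenvalue $\Lambda(z)$ of (\ref{ode}), and $F_z$ is the Fourier transform of $f$. At this $\la$,
\begin{equation}\label{dict}
D\Lambda=1/|\psi'|,\qquad D^2\Lambda=\psi''/|\psi'|^3,\qquad \Theta=b\mu/|\psi'|.
\end{equation}
Also $\Lambda(1)=0$ and $\Theta(1)=1$.
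\item[(iv)] Let $Z_T(z)=\E z^{N_T}$. If $T^{-1}\log Z_T(z)$ converges as $T\to\infty$, the limit is $\Lambda(z)$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) The kernel is $M_{\la+is}(x,x')=\int_{y<x\wedge x'}R_\la(x,y)e^{-is(x-y)}\rho(x'-y)\,dy$. For $x,x'\in[0,1]$, the modulus of the integrand is bounded below on $-2\le y\le-1$. Therefore
$$|M_{\la+is}(x,x')|\le M_\la(x,x')-c\min(1,s^2)1_{[0,1]^2}(x,x').$$
If $M_{\la+is}\varphi=\nu\varphi$ with $\varphi\neq0$, pairing with $Kf$ gives
\begin{equation}\label{wiel}
|\nu|\,[Kf,|\varphi|]\le\mu\,[Kf,|\varphi|]-c\min(1,s^2)\int_0^1|\varphi| .
\end{equation}
Suppose $|\nu|\ge\mu$. Then $M_\la|\varphi|\ge\mu|\varphi|$, and pairing with $Kf$ shows that equality holds. So $|\varphi|$ is a multiple of $f$, which contradicts (\ref{wiel}).

Conjugation by $e^{isx}$ turns $M_{\la+is}$ into $R_\la K_s$, where $K_s$ is obtained from $K$ by translating its Fourier multiplier $\kappa(iy)$ by $s$. Since $K_s^*\to0$ strongly and $R_\la$ is compact, $\|R_\la K_s\|\to0$. This is locally uniform because $R_\la$ is norm continuous in $\la$.

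(ii) For small $s$, apply (\ref{wiel}) to the perturbed principal eigenfunction, which tends to $f$. This gives $|\mu(\la+is)|\le\mu(\la)(1-cs^2)$, so $\psi''>0$. From $dR_\la/d\la=-R_\la^2$ we get
\begin{equation}\label{psi'}
\psi'=-\mu\,[f,f]/[Kf,f]<0 .
\end{equation}
Fix $u>0$ and restrict the kernel of $R_\la$ to $u\le x-y\le2u$. This gives $M_\la1_{[0,1]}\ge c_u\min(e^{-\la u},e^{-2\la u})1_{[0,1]}$, and so $\mu(\la)\ge c_u\min(e^{-\la u},e^{-2\la u})$. As $u$ is arbitrary and $\psi$ is convex, $\psi'(-\infty)=-\infty$ and $\psi'(+\infty)=0$. Finally, $\mu(\la)\le\|M_\la\|\to0$ as $\la\to+\infty$.

(iii) If $F(y)=\int e^{ixy}\varphi(x)\,dx$, then (\ref{ode}) says that $\varphi'+(2x^2+\la)\varphi=zK\varphi$, that is, $\varphi=zM_\la\varphi$. This has the solution $f$ when $z\mu(\la)=1$, and it has no nonzero solution for larger $\la$. The first two formulas in (\ref{dict}) come from differentiating $\psi(\Lambda(z))=-\log z$. By Parseval's identity $\Theta=[g,f]^2/(2[f,f])$, so the third follows from (\ref{b}) and (\ref{psi'}). By (\ref{Kg}) we have $M_0g=g$, so $\mu(0)=1$ with $f=g$.

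(iv) By (\ref{b}), $\int_0^\infty e^{-\la T}Z_T(z)\,dT=\sum_nz^nJ_n(\la)$ is finite exactly when $\la>\Lambda(z)$.
\end{pf}

\section{At most linearly many jumps}
We invert (\ref{J}) along a vertical line. Small values of $n/T$ correspond to $\la\to-\infty$, where $M_\la$ turns out to be very close to an operator of rank one.

\begin{lemma}\label{l:unif}
Fix $\la_+\in\R$. For $\la_0\le\la_+$, define $m\ge1$ by $2m^2=\max(2,-\la_0-\omega)$, and put $\beta_n=b(\la_0)\mu(\la_0)^{n+1}$. There is a $\delta_0>0$ such that the following hold uniformly in $\la_0\le\la_+$ and $n\ge0$.
\begin{enumerate}
\item[(i)] We have $-\psi'(\la_0)\asymp m$ and $\psi''(\la_0)\asymp1/m$. The functions $\psi$ and $b$ extend analytically to the disc $|\la-\la_0|\le\delta_0m^2$, where $|\psi|\le Cm^3$, $|b|\le Cb(\la_0)$ and
$$|J_n(\la)-b(\la)e^{(n+1)\psi(\la)}|\le C\beta_ne^{-c(n+1)m^3}.$$
\item[(ii)] If $\la=\la_0+is$ with $|s|\ge\delta m^2$, then, with constants depending on $\delta>0$,
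$$|J_n(\la)-1_{\{n=0\}}/\la|\le C\beta_ne^{-c(n+1)m^3}|s|^{-3/2}.$$
\item[(iii)] As $\la_0\to-\infty$ we have, in the disc of (i) and with $\tilde m=\sqrt{-(\la+\omega)/2}$,
$$\psi(\la)=\tfrac83\tilde m^3+\log4\pi+O(m^{-3}),\qquad b(\la)=\frac{g_1^2}{16\tilde m}\{1+O(m^{-3})\}.$$
\end{enumerate}
\end{lemma}

\begin{pf}
By (\ref{Kg}), $R_\la g=(g-R_\la Kg)/\la$. Hence, for $\la=\la_0+is$ and $n\ge1$,
\begin{equation}\label{ends}
\|R_\la g\|\le\frac{C(1+\|R_{\la_0}\|)}{|s|},\quad
J_0-\frac1\la=-\frac{[R_\la g,Kg]}{2\la},\quad
J_n=\tfrac12[R_\la g,KM_\la^{n-1}R_\la g].
\end{equation}

{\it Bounded $\la_0$.} Part (i) follows from the spectral gap, analytic perturbation and Lemma \ref{l:spec}(ii). By Lemma \ref{l:spec}(i) and compactness, $\|M_{\la_0+is}^k\|\le Ce^{-ck}\mu(\la_0)^k$ for all $k$ and all $|s|\ge\delta$. With (\ref{ends}) this gives (ii).

{\it Large $m$: splitting the operator.} Put $H=e^{4m^3/3}$ and $\alpha(x)=e^{-2x^3/3-\la x}1_{\{x>0\}}$. Separating the part $y<0<x$ of the kernel, we write
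$$R_\la\varphi=[\alpha,\varphi]\,\alpha+\tilde R\varphi .$$
If $x>y$ have the same sign, then $x^3-y^3\ge(x-y)^3$. So $\|\tilde R\|\le\int|\alpha|$, by Young's inequality. Thus $M_\la=P+\tilde RK$, where $P\varphi=[\alpha,K\varphi]\alpha$ satisfies $P^2=\mu_0P$, and $R_\la g=\gamma\alpha+\tilde Rg$. Here
$$
\mu_0=\int_0^\infty\!\!\int_0^\infty\alpha(x)\alpha(y)\rho(x+y)\,dx\,dy,\qquad\gamma=\int_0^\infty g(-x)\alpha(x)\,dx .
$$
Let $\eta>0$ be a small absolute constant. If $\delta_0$ is small and $m$ is large, then in the disc $\|\alpha\|$ and $\|\tilde R\|$ are at most $H^{1+\eta}$, and the part of $\alpha$ outside $I=[m/2,3m/2]$ has norm at most $H^{3/4}$. On the line $\re\la=\la_0$ the same bounds hold, with $o(1)$ in place of $\eta$.

{\it The two integrals.} The series (\ref{g}) and (\ref{rho}) are analytic in the right half-plane. For $\re x\ge m/2$ they give $g(-x)=g_1e^{-\omega x}\{1+O(e^{-cm})\}$ and $\rho(x)=4xe^{-\omega x}\{1+O(e^{-cm})\}$. Also
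$$\alpha(x)e^{-\omega x}=\exp\{\tfrac43\tilde m^3-\tfrac23(x-\tilde m)^2(x+2\tilde m)\}.$$
For $\la$ in the disc, replace $I$ by the broken line through $\tilde m$ with the same endpoints. Laplace's method gives
\begin{equation}\label{mu0}
\mu_0=4\pi e^{8\tilde m^3/3}\{1+O(m^{-3})\},\qquad\gamma=g_1\sqrt{\pi/(2\tilde m)}\;e^{4\tilde m^3/3}\{1+O(m^{-3})\}.
\end{equation}
Decreasing $\delta_0$, we may assume $|\mu_0|\ge H^{2-\eta}$.

For $\la=\la_0+is$ with $|s|\ge\delta m^2$, replace $I$ instead by its translate by $-i\eta'm\operatorname{sgn}s$, together with two vertical segments. The cubic term costs at most a factor $e^{3\eta'^2m^3}$. On the translate the linear term gains $e^{-\delta\eta'm^3}$, and at the ends of $I$ we already have $|\alpha|\le H^{3/4}$. Choosing $\eta'$ small in terms of $\delta$, we get
\begin{equation}\label{mu0far}
|\mu_0|\le H^{2-c},\qquad|\gamma|\le H^{1-c}.
\end{equation}

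{\it Proof of (i) and (iii).} We have $(\xi-P)^{-1}=\xi^{-1}\{1+P/(\xi-\mu_0)\}$. If $|\xi|\ge H^{7/4}$ and $|\xi-\mu_0|\ge|\mu_0|/2$, this has norm at most $H^{5\eta}/|\xi|$. Then $\|(\xi-P)^{-1}\tilde RK\|\le H^{-1/2}$, and the Neumann series for $(\xi-M_\la)^{-1}$ converges. We integrate it over the circles $|\xi-\mu_0|=|\mu_0|/2$ and $|\xi|=H^{7/4}$. It follows that the spectrum of $M_\la$ in $|\xi|\ge H^{7/4}$ is one simple eigenvalue $\mu(\la)$, analytic in $\la$. For it and its projection $\Pi$,
$$
\mu=\mu_0\{1+O(H^{-1/2})\},\qquad\Pi=P/\mu_0+O(H^{-1/2}),\qquad\|M_\la^n(1-\Pi)\|\le H^{7n/4+6\eta}.
$$
Since $P\alpha=\mu_0\alpha$, we get $\|(1-\Pi)R_\la g\|\le H^{3/2+3\eta}$. Therefore
$$
b\mu=\tfrac12[g,\Pi R_\la g]=\tfrac12\gamma^2+O(H^{7/4}),\qquad|J_n-b\mu^{n+1}|\le H^{7(n+1)/4}.
$$
With (\ref{mu0}) this proves (iii). Cauchy's estimates in the disc then give
\begin{equation}\label{psider}
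\psi'(\la_0)=-2m+O(m^{-5}),\qquad\psi''(\la_0)=(2m)^{-1}+O(m^{-7}),
\end{equation}
and (i) follows.

{\it Proof of (ii).} By (\ref{mu0far}), we have $\|R_\la g\|\le H^{2-c}$ and $\|M_\la^2\|\le H^{4-c}$. Also $\|M_\la\|\le H^{2+o(1)}$, and $\|R_\la g\|\le H^{2+o(1)}/|s|$ by (\ref{ends}). A weighted geometric mean of the two bounds on $R_\la g$ gives $\|R_\la g\|\le H^{2-c}|s|^{-3/4}$. By (\ref{ends}), the left side of (ii) is now at most $H^{(2-c)(n+1)}|s|^{-3/2}$. This suffices, since $\beta_n\ge cH^{2(n+1)}/m$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:lin}]
Put $\la_0=\Lambda(z)$. By (\ref{dict}), $(n+1)|\psi'(\la_0)|=T$. So $\la_0$ is bounded above in terms of $A$, and $T\asymp(n+1)m$. Hence $\Omega:=(n+1)m^3\asymp T^3/(n+1)^2\to\infty$. The function $T\mapsto\PP\{N_T=n\}$ is continuous, and monotone if $n=0$. Thus
$$
e^{-\la_0T}\PP\{N_T=n\}=\frac1{2\pi}\int e^{isT}J_n(\la_0+is)\,ds,
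$$
where the integral is a principal value if $n=0$.

Define $\Psi(v)=m^{-3}\{\psi(\la_0+im^2v)-\psi(\la_0)-im^2v\psi'(\la_0)\}$. By Lemma \ref{l:unif}(i), $\Psi$ is analytic and uniformly bounded for $|v|\le\delta_0$, with $\Psi(0)=\Psi'(0)=0$ and $\Psi''(0)=-m\psi''(\la_0)\le-c$. So there is a fixed $\delta\le\delta_0/2$ such that $\re\Psi(v)\le-cv^2$ on $[-\delta,\delta]$. By Lemma \ref{l:unif}, the right side above equals
$$
\frac{\beta_nm^2}{2\pi}\int_{-\delta}^\delta\frac{b(\la_0+im^2v)}{b(\la_0)}\,e^{\Omega\Psi(v)}\,dv+O(\beta_nm^2e^{-c\Omega}).
$$
For $n=0$ there is also the term $\int_{|s|>\delta m^2}e^{isT}ds/(\la_0+is)$. It is $O(1)$ by partial integration, and is absorbed in the error because then $m\to\infty$ and $\beta_0\ge e^{m^3}$. Laplace's method, in which the odd terms integrate to zero, now gives
\begin{equation}\label{ren}
\PP\{N_T=n\}=\frac{b(\la_0)\mu(\la_0)^{n+1}e^{\la_0T}}{\sqrt{2\pi(n+1)\psi''(\la_0)}}\{1+O(1/\Omega)\}.
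\end{equation}
By (\ref{dict}), $b\mu=\Theta|\psi'|$ and $(n+1)\psi''=T\psi'^2D^2\Lambda$. So (\ref{ren}) is the assertion.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}(i)--(iii)]
Let $\Lambda^*(x)=\sup_z\{x\log z-\Lambda(z)\}$. In Theorem \ref{th:lin} we have $z^{-n}e^{T\Lambda(z)}=ze^{-T\Lambda^*((n+1)/T)}$, which gives (ii). Taylor expansion at $z=1$ gives the estimate in (i), with the constants $D\Lambda(1)$ and $D^2\Lambda(1)$. That estimate implies a central limit theorem, so the constants are those of Theorem \ref{th:G}. For (iii), note that $m=T/(2n+2)+O(m^{-5})$ by (\ref{psider}), and that $(n+1)m^{-3}\to0$. Now insert Lemma \ref{l:unif}(iii), (\ref{psider}) and $\la_0=-\omega-2m^2$ in (\ref{ren}).
\end{pf}

\section{More than linearly many jumps}
In this range we invert $Z_T(z)=\E z^{N_T}$ on a large circle. Let $B$ be Brownian motion with variance $4$ per unit time, started at $y$ under $\E_y$.

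\begin{lemma}\label{l:FK}
Let $\zeta:[0,T]\to(-\omega,\infty)$ be Lipschitz, and put $\Xi_t=\zeta_t+iB_t$. For all complex $z$,
$$
Z_T(z)=\frac1{4\pi}\int dy\;\E_y\Bigl[G(\Xi_0)G(\Xi_T)\exp\Bigl\{\int_0^T\bigl(U_z(\Xi_t)+\tfrac18\dot\zeta_t^2\bigr)dt+\frac i4\int_0^T\dot\zeta_t\,dB_t\Bigr\}\Bigr].
$$
\end{lemma}

\begin{pf}
Expand the right side in powers of $z$. In the coefficient of $z^n$, write $\kappa(\Xi_{t_i})=\int\rho(v_i)e^{-v_i\Xi_{t_i}}dv_i$ and $G(\Xi_0)=\int g(-x)e^{-x\Xi_0}dx$. Everything converges absolutely, because $G$ is integrable on vertical lines. With $X$ as in Lemma \ref{l:gas},
$$
-x\,\Xi_0+\int_0^T\Xi_t\,dt-\sum_iv_i\Xi_{t_i}=-X_T\Xi_T+\int_0^TX_t\,d\Xi_t .
$$
Keep the increments of $B$ fixed and integrate over $y$. This gives $\int G(\Xi_T)e^{-X_T\Xi_T}dy=2\pi g(X_T)$. The remaining expectation is
$$
\E\exp\Bigl\{\int(X\dot\zeta+\tfrac18\dot\zeta^2)\,dt+i\int(X+\tfrac14\dot\zeta)\,dB\Bigr\}=\exp\Bigl\{-2\int X^2dt\Bigr\}.
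$$
So the coefficient of $z^n$ is (\ref{gas}).
\end{pf}

The behaviour of $\rho$ at $0$, together with (\ref{ricc}), gives, as $\zeta\to\infty$,
$$
\kappa^{(j)}(\zeta)\sim\frac{d^j}{d\zeta^j}\sqrt{2/\zeta},\qquad\Gamma'(\zeta)\sim\sqrt{\zeta/2}.
$$
In particular, $\zeta^*\sim2^{-1/3}z^{2/3}$ and $z\kappa(\zeta^*)\sim2\zeta^*$ as $z\to\infty$. From now on $\zeta_t$ denotes the minimizer in (\ref{action}). Limits refer to $z\to\infty$ and are uniform in $T\ge1$.

\begin{lemma}\label{l:path}
The minimizer exists, is unique and concave, satisfies $\zeta_{T-t}=\zeta_t$, and solves
\begin{equation}\label{EL}
\ddot\zeta=4U'(\zeta),\qquad\dot\zeta_0=4\Gamma'(\zeta_0).
\end{equation}
For large $z$ put $\tau=\sqrt{\zeta_{T/2}}$, $\ell=T/\tau$ and $w=z/\tau^3$. Then $\tau\to\infty$, $\zeta_t\asymp\tau^2$ on $[0,T]$, and $w\asymp1+1/\ell$. If $\ell\ge1$, then
\begin{equation}\label{decay}
0\le\zeta^*-\zeta_t\le C\tau^2e^{-ct/\tau},\qquad0\le\dot\zeta_t\le C\tau e^{-ct/\tau}\qquad(0\le t\le T/2).
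\end{equation}
\end{lemma}

\begin{pf}
Let $\zeta^\circ$ be the minimum point of $\Gamma$. Differentiating (\ref{ricc}) gives $\kappa'(\zeta^\circ)=-2$, so $\zeta^\circ<\zeta^*$ for $z\ge1$. The functional is strictly convex, and truncating a path to $[\zeta^\circ,\zeta^*]$ does not increase it. So there is a unique minimizer, and it takes values in this interval. It is symmetric by uniqueness, it solves (\ref{EL}), and it is concave because $U'\le0$ on the interval.

Integrating (\ref{EL}) gives
\begin{equation}\label{bal}
\Gamma'(\zeta_0)=\int_0^{T/2}\bigl(z|\kappa'(\zeta_t)|-1\bigr)\,dt .
\end{equation}
If $\zeta_{T/2}$ stayed bounded, the left side would be bounded and the right side would tend to infinity. So $\tau\to\infty$. The quantity $U(\zeta)-\dot\zeta^2/8$ is conserved. By (\ref{ricc}), this means that
$$(z-\tfrac12)\kappa(\zeta_0)=U(\zeta_{T/2})\le2z\kappa(\zeta_{T/2}),$$
where we used $\zeta_{T/2}\le\zeta^*\le z\kappa(\zeta^*)\le z\kappa(\zeta_{T/2})$. Hence $\zeta_0\asymp\tau^2$.

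We have $w\ge c$ because $\tau^2\le\zeta^*$, and $w\ge c/\ell$ by (\ref{bal}). If $w$ exceeds a large constant, the integrand in (\ref{bal}) is of order $w$, and so $w\asymp1/\ell$. This proves $w\asymp1+1/\ell$.

If $\ell\ge1$, then $w\asymp1$ and $U''\asymp\tau^{-2}$ on $[\zeta_0,\zeta^*]$. So $d=\zeta^*-\zeta$ satisfies $\ddot d\asymp\tau^{-2}d$ and $\dot d(T/2)=0$. Comparison with $\cosh(c(T/2-t)/\tau)$ bounds $d$, and integration of $\ddot d$ over $[t,T/2]$ bounds $\dot\zeta$.
\end{pf}

We now rescale time by $\tau$ and space by $\sqrt\tau$. Put
$$
\e=\tau^{-3/2},\qquad L=\log\tau,\qquad r_0=\min(\ell/2,L^2),\qquad t_0=\tau r_0,\qquad\bar\zeta=\zeta_{t_0}.
$$
We call the interval {\it short} if $r_0=\ell/2$, and {\it long} otherwise. For complex $s$ and $\zeta\asymp\tau^2$ define
\begin{align*}
\Phi(\zeta,\xi)&=\tau z\bigl\{e^{\e s}\kappa(\zeta+i\sqrt\tau\xi)-(1+\e s)\kappa(\zeta)-i\sqrt\tau\xi\,\kappa'(\zeta)\bigr\},\\
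\chi(\xi)&=\exp\bigl\{\Gamma(\zeta_0+i\sqrt\tau\xi)-\Gamma(\zeta_0)-i\sqrt\tau\xi\,\Gamma'(\zeta_0)\bigr\}.
\end{align*}
Write $(u,\varphi)=\int u\varphi$. Define a function $u\in L^2$ and a semigroup $Q_r$ by
\begin{align*}
(u,\varphi)&=\int d\xi\;\E_\xi\Bigl[\chi(B_0)\exp\Bigl\{\int_0^{r_0}\Phi(\zeta_{\tau r},B_r)\,dr+i\vartheta B_{r_0}\Bigr\}\varphi(B_{r_0})\Bigr],\\
Q_r\varphi(\xi)&=\E_\xi\Bigl[\exp\Bigl\{\int_0^r\bigl(\Phi(\bar\zeta,B_{r'})+i\vartheta'B_{r'}\bigr)dr'\Bigr\}\varphi(B_r)\Bigr],
\end{align*}
where $\vartheta=\sqrt\tau\,\dot\zeta_{t_0}/4$ and $\vartheta'=\tau^{3/2}U'(\bar\zeta)$. For short intervals $\vartheta=0$, and we will only need $Q_0$, the identity. For long intervals, $\vartheta$ and $\vartheta'$ are $O(\e)$ by (\ref{decay}).

Apply Lemma \ref{l:FK}, with parameter $ze^{\e s}$, to the path that follows the minimizer up to time $t_0$, rests at $\bar\zeta$ for a time $\tau r$, and then retraces its steps. Integrate the stochastic integral by parts, using (\ref{EL}). Then use the Markov property and the reversibility of $B$ under Lebesgue measure. The result is that, for all $r\ge0$,
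\begin{equation}\label{split}
Z_{2t_0+\tau r}(ze^{\e s})=\frac{\sqrt\tau}{4\pi}\exp\bigl\{S^\partial+\e s\,n^\partial+\tau r\bigl(U(\bar\zeta)+\e sz\kappa(\bar\zeta)\bigr)\bigr\}\,(u,Q_ru),
\end{equation}
where
$$S^\partial=2\Gamma(\zeta_0)+2\int_0^{t_0}\bigl(\tfrac18\dot\zeta_t^2+U(\zeta_t)\bigr)dt,\qquad n^\partial=2z\int_0^{t_0}\kappa(\zeta_t)\,dt .$$
The choice $r=\ell-2r_0$ gives $Z_T$.

Next we introduce the Gaussian approximation. Put $q_j=z\tau^{2j-2}\kappa^{(j)}(\zeta)$ for $j=0,1,2$. Then $|q_j|\asymp w$ and $q_0q_2-q_1^2\asymp w^2$. Put also $a_0=\tau\Gamma''(\zeta_0)\asymp1$, and
$$
\Phi^0=\tfrac12q_0s^2+iq_1s\xi-\tfrac12q_2\xi^2,\qquad\chi^0=e^{-a_0\xi^2/2}.
$$
Let $u^0$ and $Q_r^0$ be defined like $u$ and $Q_r$, with $\Phi^0$ and $\chi^0$, and with $\vartheta=\vartheta'=0$. Let $a,\beta,v$ solve
\begin{equation}\label{riccati}
a'=q_2-4a^2,\qquad\beta'=q_1-4a\beta,\qquad v'=q_0-4\beta^2
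\end{equation}
on $[0,\ell/2]$, with initial values $a_0,0,0$ and with $q_j$ evaluated at $\zeta_{\tau r}$. Then $a(r)=\tau\dot h(\tau r)/(4h(\tau r))$. Put $\Sigma=2(v-\beta^2/a)$. Substitution in the equation $\partial_r=2\partial_\xi^2+\Phi^0$ shows that
\begin{equation}\label{u0}
u^0=h^{-1/2}e^{-a\xi^2/2+is\beta\xi+s^2v/2},\qquad
\frac{\sqrt\tau}{4\pi}(u^0,u^0)=\frac{e^{s^2\Sigma/2}}{\sqrt{4\pi h\dot h}},
\end{equation}
where $h,\dot h$ are taken at $t_0$, and $a,\beta,v,\Sigma$ at $r_0$.

\begin{lemma}\label{l:gauss}
On $[0,\ell/2]$ we have $a\asymp1$, $\beta=O(1)$, $\log h(\tau r)=O(r)$ and $\Sigma(r)\asymp wr$. Moreover, with $\sigma^2=D^2S_T(z)$,
$$\e^2\sigma^2=\Sigma(\ell/2)\asymp1+\ell .$$
For long intervals, let $q_j^*$ be the value of $q_j$ at $\zeta^*$. Then $a(r)$ and $\beta(r)$ differ by $O(e^{-cr})$ from $a^*=\frac12\sqrt{q_2^*}$ and $\beta^*=q_1^*/(4a^*)$, and
\begin{align*}
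S_T&=S^\partial+(T-2t_0)U(\zeta^*)+o(1),\\
DS_T&=n^\partial+(T-2t_0)z\kappa(\zeta^*)+o(1),\\
\log(h\dot h)(T/2)&=\log(h\dot h)(t_0)+2(T-2t_0)\sqrt{U''(\zeta^*)}+o(1),\\
\Sigma(\ell/2)&=\Sigma(r_0)+(\ell-2r_0)(q_0^*-q_1^{*2}/q_2^*)+o(1).
\end{align*}
\end{lemma}

\begin{pf}
If $\ell\le1$, then $\int|q_j|\,dr=O(1)$. If $\ell\ge1$, then $|q_j|\asymp1$. In both cases (\ref{riccati}) gives the bounds on $a$, $\beta$ and $h$. Also
$$\Sigma'=2(q_0-2q_1\beta/a+q_2\beta^2/a^2)\asymp w .$$
The functional in (\ref{action}) has a positive definite Hessian, so $S_T$ is smooth in $z$. Its first variation gives $DS_T=z\int_0^T\kappa(\zeta_t)\,dt$. Its second variation gives, after rescaling and by symmetry,
$$
\e^2D^2S_T=2\min_\xi\Bigl\{a_0\xi_0^2+\int_0^{\ell/2}\bigl(\tfrac14\xi_r'^2+q_0+2q_1\xi_r+q_2\xi_r^2\bigr)dr\Bigr\}.
$$
For a prescribed endpoint $\xi$ the minimum is $a\xi^2+2\beta\xi+v$, since (\ref{riccati}) is the Hamilton--Jacobi equation of this problem. Minimizing over the endpoint gives $\Sigma(\ell/2)$.

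For long intervals, $q_j-q_j^*=O(e^{-cr})$ by (\ref{decay}). The differences $a-a^*$ and $\beta-\beta^*$ then solve linear equations with damping at least $c$ and forcing $O(e^{-cr})$. The four formulas follow by integrating over $[r_0,\ell/2]$, because $e^{-cL^2}$ is smaller than any power of $\tau$.
\end{pf}

To compare $u$ and $Q_r$ with $u^0$ and $Q_r^0$ we need three estimates. First, for bounded $s$ and $|\xi|\le L^2$, Taylor's formula gives
\begin{equation}\label{tay}
\Phi=\Phi^0+O(w\e L^6),\qquad\chi=\chi^0\{1+O(\e L^6)\}.
\end{equation}
Second, for $\zeta\ge1$ and $|\theta|\le\pi$,
\begin{align*}
\kappa(\zeta)-\re\{e^{i\theta}\kappa(\zeta+iy)\}&\ge c\zeta^{-1/2}\int_1^2\{1-\cos(\theta-xy/\zeta)\}\,dx\\
&\ge c\zeta^{-1/2}\min(1,\theta^2+y^2/\zeta^2).
\end{align*}
Here we kept only the part $[1/\zeta,2/\zeta]$ of the Laplace integral of $\rho$. It follows that, for all real $\xi$,
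\begin{equation}\label{re}
\re\Phi\le
\begin{cases}
-cw\min(\e^{-2},\theta^2+\xi^2),&s=i\theta,\ |\theta|\le\pi/\e,\\
w\{C-c\min(\e^{-2},\xi^2)\},&s\text{ bounded}.
\end{cases}
\end{equation}
Third, the Hadamard product for $\ai$ gives $|G(\zeta+iy)|=G(\zeta)\prod_k\{1+y^2/(\zeta+\omega_k)^2\}^{-1/2}$. Since $\omega_k\asymp k^{2/3}$, we get $|\chi(\xi)|\le(1+c\e^2\xi^2)^{-c/\e^2}$. So
\begin{equation}\label{chi}
\|\chi\|\le C,\qquad\int_{|\xi|>L^2/4}|\chi|^2\le Ce^{-cL^4}.
\end{equation}
The bounds (\ref{re}) and (\ref{chi}) also hold for $\Phi^0$ and $\chi^0$.

\begin{lemma}\label{l:approx}
Fix $\theta_0>0$.
\begin{enumerate}
\item[(i)] Uniformly for $s=i\theta$ with $|\theta|\le\theta_0$, we have $\|u-u^0\|=o(\|u^0\|)$.
\item[(ii)] For long intervals, $\|Q_r-Q_r^0\|=O(\e^{1/2})$, uniformly for $1\le r\le2$ and $|s|\le\theta_0+1$.
\end{enumerate}
\end{lemma}

\begin{pf}
Call a path {\it good} if $|B|\le L^2$ on the time interval in question, and {\it bad} otherwise.

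(i) We have $wr_0\le CL^2$. So, by (\ref{tay}), on good paths the weight defining $u$ is $1+O(\e L^8)$ times the weight defining $u^0$. The latter is positive, because $s$ is imaginary. Hence the contributions of the good paths differ pointwise by $O(\e L^8)u^0$.

By the Cauchy--Schwarz inequality, the contribution of the bad paths to $u$ has squared norm at most
$$\int|\chi(\xi)|^2\,\E_\xi\bigl[e^{2\int\re\Phi};\ \text{bad}\bigr]d\xi .$$
We claim that this is $O(e^{-cL^4})$. Since $\re\Phi\le0$, starting points with $|\xi|>L^2/4$ are covered by (\ref{chi}). Outside an event of probability $O(L^2e^{-cL^4})$, all increments of $B$ over time spans at most $1$ are smaller than $L^2/2$. In that case a bad path with $|B_0|\le L^2/4$ spends a unit of time in $\{|\xi|\ge L^2/2\}$, where $\re\Phi\le-cL^4$. This proves the claim. The same bound holds for $u^0$. Finally, $\|u^0\|\ge e^{-CL^2}$ by (\ref{u0}) and Lemma \ref{l:gauss}.

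(ii) By the Cauchy--Schwarz inequality, $\|Q_r-Q_r^0\|^2$ is at most the supremum over starting points of the mean square difference of the two exponential weights. Here $w\asymp1$, so both weights are bounded, by (\ref{re}). On good paths they differ by $O(\e L^6)$. A bad path either oscillates by more than $L^2/2$, which has probability $O(e^{-cL^4})$, or stays in $\{|\xi|\ge L^2/2\}$, where both weights are $O(e^{-cL^4})$.
\end{pf}

\begin{lemma}\label{l:gf}
\begin{enumerate}
\item[(i)] For each fixed $\theta_0$, uniformly for $|\theta|\le\theta_0$,
$$Z_T(ze^{i\e\theta})=A_T(z)\exp\bigl\{i\e\theta\,n_T(z)-\tfrac12(1+o(1))\,\e^2\sigma^2\theta^2+o(1)\bigr\}.$$
\item[(ii)] There is a constant $\theta_1$ such that, for large $z$ and $\theta_1\le|\theta|\le\pi/\e$,
$$|Z_T(ze^{i\e\theta})|\le Z_T(z)\,e^{-c(1+\ell)\theta^2}.$$
\end{enumerate}
\end{lemma}

\begin{pf}
(i) Suppose first that the interval is long, and evaluate the $q_j$ at $\bar\zeta$. They range over a compact set on which $q_2>0$. For imaginary $s$, $Q_r^0$ is the self-adjoint semigroup of a translated harmonic oscillator. Its generator has spectral gap $2\sqrt{q_2}$, and its top eigenvalue and eigenfunction are
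$$
\nu^0(s)=-\sqrt{q_2}+\tfrac12s^2(q_0-q_1^2/q_2),\qquad\exp\bigl\{-\tfrac14\sqrt{q_2}\,\xi^2+isq_1\xi/(2\sqrt{q_2})\bigr\}.
$$
The eigenvalue $e^{\nu^0(s)}$ of $Q_1^0$ stays simple and dominant on a fixed complex neighbourhood of the segment $[-i\theta_0,i\theta_0]$. Let $\Pi^0$ be its projection. By Lemma \ref{l:approx}(ii) and perturbation theory, on this neighbourhood there are an analytic function $\nu(s)$ and a rank one projection $\Pi$ commuting with all $Q_r$, such that
\begin{gather*}
\nu=\nu^0+O(\e^{1/2}),\qquad\Pi=\Pi^0+O(\e^{1/2}),\\
Q_r\Pi=e^{r\nu}\Pi,\qquad\|Q_r(1-\Pi)\|\le Ce^{r\re\nu-cr}\qquad(r\ge0).
\end{gather*}
By Cauchy's estimates, $\nu'(0)=O(\e^{1/2})$, and on the segment
\begin{equation}\label{nu}
\nu(s)=\nu(0)+\nu'(0)s+\tfrac12s^2\{q_0^*-q_1^{*2}/q_2^*+o(1)\}.
\end{equation}

Let $s=i\theta$. By (\ref{u0}) and Lemma \ref{l:gauss}, $u^0/\|u^0\|$ is within $o(1)$ of the range of $\Pi^0$. So $\|(1-\Pi)u\|=o(\|u^0\|)$, by Lemma \ref{l:approx}(i). As $u^0$ is positive,
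\begin{equation}\label{bulk}
(u,Q_ru)=e^{r\nu(s)}(u^0,u^0)\{1+o(1)\},\qquad\text{uniformly in }r\ge0 .
\end{equation}
Also $(u,\Pi u)\ne0$ at $s=0$, and hence for small real $s$.

To identify $\nu$, fix $z$, $T$ and such a real $s$, and let $r\to\infty$ in (\ref{split}). The left side is positive, so $\nu(s)$ is real. Lemma \ref{l:spec}(iv) then gives
\begin{equation}\label{ident}
\Lambda(ze^{\e s})=U(\bar\zeta)+\e sz\kappa(\bar\zeta)+\nu(s)/\tau .
\end{equation}
Every large $z$ admits long intervals, and for these $\tau\asymp z^{1/3}$. So (\ref{ident}), its derivative at $s=0$, and (\ref{decay}) show that
$$\Lambda(z)-\Lambda_0(z)=O(z^{-7/12}),\qquad D\Lambda(z)-z\kappa(\zeta^*)=O(z^{-1/12}).$$
Since always $t_0\le\tau L^2$ and $\tau\le Cz^{1/3}$, we get, for short and long intervals alike,
\begin{equation}\label{negl}
t_0\{\Lambda(z)-\Lambda_0(z)\}=o(1),\qquad\e t_0\{D\Lambda(z)-z\kappa(\zeta^*)\}=o(1).
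\end{equation}

Now insert (\ref{u0}) and (\ref{nu})--(\ref{ident}) in (\ref{split}), with $r=\ell-2r_0$. Up to a factor $1+o(1)$, this shows that $Z_T(ze^{i\e\theta})$ equals $\{4\pi(h\dot h)(t_0)\}^{-1/2}$ times the exponential of
$$
S^\partial+(T-2t_0)\Lambda+i\e\theta\{n^\partial+(T-2t_0)D\Lambda\}
-\tfrac12\theta^2\bigl\{\Sigma(r_0)+(\ell-2r_0)(q_0^*-q_1^{*2}/q_2^*+o(1))\bigr\}.
$$
For short intervals the same formula holds with $T=2t_0$, directly from (\ref{split}), (\ref{u0}) and Lemma \ref{l:approx}(i). Lemma \ref{l:gauss} and (\ref{negl}) turn it into (i).

(ii) For imaginary $s$, the modulus of the prefactor in (\ref{split}) does not depend on $s$. Take $r=\ell-2r_0$. By (\ref{re}) and (\ref{chi}), $|(u,Q_ru)|\le Ce^{-cw\ell\theta^2}$ for $|\theta|\le\pi/\e$. At $\theta=0$, the proof of (i) and Lemma \ref{l:gauss} give $(u,Q_ru)\ge e^{-C(1+\ell)}$. Since $w\ell\asymp1+\ell$, the claim follows.
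\end{pf}

\begin{pf}[Proof of Theorem \ref{th:super}]
Recall that $DS_T=z\int_0^T\kappa(\zeta_t)\,dt$, with $\zeta^\circ\le\zeta_t\le\zeta^*$. Hence
$$D\Lambda(z)\le n_T(z)/T\le D\Lambda(z)+z\kappa(\zeta^\circ).$$
The function $n_T$ is continuous. So a solution exists when $n/T$ is large, and all solutions tend to infinity with $n/T$. By Cauchy's formula,
$$
\PP\{N_T=n\}=\frac{\e z^{-n}}{2\pi}\int_{-\pi/\e}^{\pi/\e}Z_T(ze^{i\e\theta})\,e^{-i\e\theta n}\,d\theta .
$$
Substitute $\theta=x/(\e\sigma)$, and recall that $\e^2\sigma^2\asymp1+\ell$. By Lemma \ref{l:gf}, the integrand divided by $A_T(z)$ tends to $e^{-x^2/2}$ for each $x$, and is bounded by $Ce^{-cx^2}$. The theorem follows by dominated convergence.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}(iv)]
The estimates above give $n\sim DS_T\asymp\tau^3(1+\ell)$. So $n/T^3\to0$ means that $\ell\to\infty$, and $n/T^3\to\infty$ means that $\ell\to0$. They also give
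$$\log\PP\{N_T=n\}=S_T-n\log z+O(\ell+L)=S_T-n\log z+o(n).$$
If $\ell\to\infty$, then (\ref{decay}) yields $n\sim Tz\kappa(\zeta^*)\sim2^{2/3}Tz^{2/3}$ and $S_T\sim TU(\zeta^*)\sim\frac32n$. Thus $z\sim\frac12(n/T)^{3/2}$.

If $\ell\to0$, then $\zeta_t\sim\tau^2$ uniformly in $t$, because $\dot\zeta=O(\tau)$. Now (\ref{bal}) gives $zT\sim2\tau^4$. Hence $n\sim2^{3/2}\tau^3$ and $S_T\sim n+2\Gamma(\tau^2)\sim\frac43n$. Thus $z\sim n^{4/3}/(2T)$.

In both cases the claim follows from $\PP\{N_T=n\}^{1/n}\sim e^{S_T/n}/z$.
\end{pf}

\section{Concluding remarks}
The constants $k_1$ and $k_2$ of Theorem \ref{th:G} are the first two derivatives, at $z=1$ and in the variable $\log z$, of the eigenvalue $\Lambda(z)$ of (\ref{ode}). The same eigenvalue, together with the boundary terms of Theorem \ref{th:super}, describes the entire distribution of $N_T$. In the lower tail the Gaussian shape gives way to the exponent $-T^3/(6(n+1)^2)$, which is the cost of $n+1$ nearly equal gaps between the jumps. In the upper tail there is a further change at $n\asymp T^3$, where the time scale $\tau$ of the minimizer in (\ref{action}) becomes comparable to $T$.

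We have not obtained a rate of convergence in Theorem \ref{th:super}. Nor do we know whether $\E z^{N_T}$ has only real zeros, as the generating functions in \cite{SA54} and \cite{GT20} do. This would make $N_T$ a sum of independent Bernoulli variables for every $T$.

\end{document}
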